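\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{The completeness of the higher genus modular bootstrap for free bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in genus larger than the total central charge, every positive modular invariant partition function of $\mathrm U(1)$ type is a unique positive superposition of Narain theta series, possibly multiplied by non-compact bosons. The spectrum is not assumed to be discrete. We also determine, in each genus, the exact set of real central charges for which such a function exists. Finally, for compatible families without extra currents, we show that modular invariance on period matrices of Riemann surfaces already forces the family to be an average of Narain theta series.
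\end{abstract}
\maketitle

\section{Introduction}
It is an old question when modular invariance alone forces a function to come from lattices. For holomorphic functions an answer was given by Resnikoff \cite{Res} and Freitag \cite{Fre}: a Siegel modular form of level one whose genus exceeds twice its weight is a linear combination of theta series of even unimodular lattices. For indefinite lattices the question is known as the modular bootstrap for free bosons. One imposes positivity and modular invariance on a partition function, and asks whether these conditions single out the Narain lattices. In genus one they do not. There are solutions with non-integral central charge \cite[Section 3.1]{ACHT}, and there are ``fake'' solutions with integral multiplicities which belong to no Narain lattice \cite{DK}. Henriksson, Kakkar and McPeak \cite{HKM} found that genus two removes many fake solutions, but not all. For partition functions built from $\mathrm{SU}(2)$ characters, Henriksson and McPeak \cite[Section 1, conjecture (b)]{HM} conjectured that higher genus modular invariance leaves only the true theories. In this paper, we find all solutions in large genus, for arbitrary central charges and with no ansatz for the spectrum.

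Let $\HH_g$ be the Siegel upper half-space and $\mc P_g$ the cone of real positive semi-definite $g\times g$ matrices. A \emph{positive series} of genus $g$ is a function on $\HH_g$ of the form
\begin{equation}\label{series}
Z(\Omega)=\int_{\mc P_g\times\mc P_g}e(A,B;\Omega)\,d\mu(A,B),\qquad e(A,B;\Omega):=\exp\bigl(\pi i\tr(A\Omega-B\ol\Omega)\bigr),
\end{equation}
where $\mu$ is a positive Borel measure for which $e^{-t\tr(A+B)}$ is integrable for all $t>0$. Put
\[
\Omega=\begin{pmatrix}\tau&z^t\\ z&\Omega'\end{pmatrix},\qquad
S\Omega:=\begin{pmatrix}-1/\tau&z^t/\tau\\ z/\tau&\Omega'-zz^t/\tau\end{pmatrix},\qquad \tau\in\HH_1 .
\]
For real numbers $a,b\geq0$, the \emph{central charges}, let $\mc C_g(a,b)$ be the cone of positive series satisfying
\begin{align}
Z(\Omega+N)&=Z(\Omega)\qquad (N=N^t\in M_g(\Z)),\tag{T}\\
Z(R^t\Omega R)&=Z(\Omega)\qquad (R\in\GL_g(\Z)),\tag{G}\\
Z(S\Omega)&=j(\tau)Z(\Omega),\qquad j(\tau):=(\tau/i)^{a/2}\,\bigl(\ol{\tau/i}\bigr)^{b/2}.\tag{S}
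\end{align}
These substitutions generate the Siegel modular group. In physical terms, $Z$ is the partition function with the oscillator factor removed.

\begin{theorem}\label{thmA}
Let $g\geq1$. The cone $\mc C_g(a,b)$ is non-zero if and only if
\[
a-b\in8\Z\qquad\text{and}\qquad \min(a,b)\in\{0,1,\ldots,g-1\}\cup(g-1,\infty).
\]
\end{theorem}

For instance, the genus one solution with $a=b=26/5$ noted in \cite{ACHT} has no counterpart in genus $7$ or higher. For integers $a,b\geq0$, let $\R^{a,b}$ be the space of vectors $x=(x^+,x^-)\in\R^a\oplus\R^b$ with the form $(x,y)=x^+\cdot y^+-x^-\cdot y^-$. Let $\mc M(a,b)$ be the space of even unimodular lattices in $\R^{a,b}$ modulo $\mathrm O(a)\times \mathrm O(b)$. To a tuple $X=(x_1,\ldots,x_g)$ we attach the matrices $A_X=(x_i^+\cdot x_j^+)$ and $B_X=(x_i^-\cdot x_j^-)$. The Narain theta series of $L\in\mc M(a,b)$ is
\[
\theta_{L,g}(\Omega):=\sum_{X\in L^g}e(A_X,B_X;\Omega).
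\]
Our main result is the following.

\begin{theorem}\label{thmB}
Let $a,b\geq 0$ be integers and let $g>a+b$. For every $Z\in\mc C_g(a,b)$ there are unique positive Borel measures $\rho_k$ on $\mc M(a-k,b-k)$ such that
\begin{equation}\label{main}
Z(\Omega)=\sum_{k=0}^{\min(a,b)}\det(\operatorname{Im}\Omega)^{-k/2}\int_{\mc M(a-k,b-k)}\theta_{L,g}(\Omega)\,d\rho_k(L).
\end{equation}
Conversely, the right-hand side belongs to $\mc C_g(a,b)$ whenever it is finite at $\Omega=i1_g$.
\end{theorem}

The term of index $k$ describes $k$ non-compact bosons. For $g\geq2$, the integrality of $a$ and $b$ need not be assumed, by Theorem \ref{thmA}. In Corollary \ref{cor} we deduce that a genus one solution which extends to genus $a+b+1$ is an average of lattices, so that the bootstrap bound for the spectral gap is exact in that genus. We also deduce that factorisation leaves a single lattice, and obtain a precise form of the conjecture of Henriksson and McPeak. The bound on $g$ has the correct order of magnitude: for $b=0$, the conclusion fails in genus $a/2-2$ whenever $8\mid a$ and $a\geq32$ (Proposition \ref{fake}).

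For $b=0$, Theorem \ref{thmB} follows from Freitag's theorem. Howe \cite{How} and Li \cite{Li} extended the theory of singular forms to automorphic forms with degenerate Fourier coefficients. Our functions are not assumed to satisfy any differential equation, and the conclusion asserts positivity of a measure on a continuous moduli space. For $a=b=1$, Eberhardt and Levine \cite{EL} recently solved the genus one problem for discrete spectra with integral multiplicities, under the weaker assumption of Virasoro positivity. The higher genus results of \cite{HKM,HM} are computations in small genus within a finite-dimensional space of polynomials. We do not know of an earlier classification for general $a$ and $b$.

The proof expands $Z$ in primitive theta series, the epsilon series of Andrianov \cite[Chapter 5]{And}, and then argues by induction from the largest lattices downwards, as in the holomorphic theory \cite{Fre2}. Two difficulties are absent there. A tuple of vectors may generate a non-discrete group, and a lattice of small rank may lie in a non-compact family of unimodular lattices. We treat the first by an argument on compact tori, and the second by positivity and Fatou's lemma.

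A conformal field theory is defined only on Riemann surfaces, and in the programme of Friedan and Shenker \cite{FS} it should be recovered from its partition functions there (see \cite{CC} for holomorphic vertex operator algebras). It is therefore natural to assume invariance only on the set $\mc J_g\subseteq\HH_g$ of period matrices. A \emph{stable family} is a sequence of positive series $Z_g$, $g\geq0$, with $Z_0=1$ and $\Phi Z_{g+1}=Z_g$, where
\[
(\Phi Z)(\Omega):=\lim_{y\to\infty}Z(\diag(\Omega,iy))
\]
is the Siegel operator. It has \emph{no extra currents} if, for each $g\geq1$, the measure of $Z_g$ gives no mass to the set where $(A_{gg},B_{gg})$ equals $(2,0)$ or $(0,2)$.

\begin{theorem}\label{thmC}
Let $a,b\geq0$ be real, and let $(Z_g)$ be a stable family with no extra currents which satisfies \textup{(T), (G), (S)} for all $\Omega\in\mc J_g$ and all $g\geq1$. Then $a$ and $b$ are integers, and there is a unique probability measure $\rho$ on $\mc M(a,b)$ with $Z_g=\int\theta_{L,g}\,d\rho(L)$ on $\HH_g$ for all $g$. If also $Z_{2g}(\diag(\Omega_1,\Omega_2))=Z_g(\Omega_1)Z_g(\Omega_2)$ for all $\Omega_1,\Omega_2\in\mc J_g$ and all $g$, then $\rho$ is a point mass.
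\end{theorem}

Here we use the degeneration method of Codogni and Shepherd-Barron \cite{CS}. We do not know whether the condition on currents can be removed from Theorem \ref{thmC}. It plays no role in Theorems \ref{thmA} and \ref{thmB}.

\begin{notation}
We write $\nu(f)=\int f\,d\nu$, and $\delta_M$ for counting measure on a discrete set $M$. Measures are positive unless stated otherwise, and complex powers are principal. When $a,b$ are integers, we put $n=a+b$, $W=\R^{a,b}$, $K=\mathrm O(a)\times\mathrm O(b)$ and $|x|^2=x^+\cdot x^++x^-\cdot x^-$. The symbol $\perp$ refers to the indefinite form. Closed subgroups of $W$ carry the Borel structure of the Chabauty topology. For $X=(x_1,\ldots,x_g)\in W^g$, we put $X'=(x_2,\ldots,x_g)$ and $|X|^2=\sum|x_i|^2$. We denote by $V(X)$ the real span of the $x_i$, by $\Lambda(X)$ the closed subgroup they generate, and by $U(X)$ the identity component of $\Lambda(X)$.
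\end{notation}

\section{Preliminaries}
A positive series extends to a holomorphic function
\[
Z(\Omega_1,\Omega_2):=\int\exp\bigl(\pi i\tr(A\Omega_1+B\Omega_2)\bigr)\,d\mu(A,B)
\]
on $\HH_g\times\HH_g$, with $Z(\Omega)=Z(\Omega,-\ol\Omega)$. A holomorphic function is determined by its values on the totally real submanifold $\Omega_2=-\ol{\Omega_1}$. By uniqueness of Laplace transforms, $Z$ therefore determines $\mu$. The same argument applies to complex measures for which \eqref{series} converges absolutely only for large $\operatorname{Im}\Omega$.

It follows that (T) holds if and only if $A-B$ is integral with even diagonal for $\mu$-almost all $(A,B)$, and that (G) holds if and only if $\mu$ is $\GL_g(\Z)$-invariant. Condition (S) is equivalent to
\begin{equation}\label{S2}
Z(S\Omega_1,S^{-1}\Omega_2)=(\tau_1/i)^{a/2}(\tau_2/i)^{b/2}Z(\Omega_1,\Omega_2),
\end{equation}
where $\tau_1,\tau_2$ are the upper left entries. By dominated convergence, the measure of $\Phi Z$ is the restriction of $\mu$ to $\{A_{gg}=B_{gg}=0\}$. On this set the last rows and columns of $A$ and $B$ vanish.

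For the rest of this Section, $a$ and $b$ are integers. We put $\wh f(y)=\int_Wf(x)e^{-2\pi i(x,y)}dx$, and we call a measure $\nu$ on $W$ \emph{self-dual} if it is tempered and $\wh\nu=\nu$.

\begin{lemma}\label{sd}
\begin{enumerate}
\item If $\nu$ is self-dual, then $\nu(\{0\})=\lim_{t\to0}t^{n/2}\nu(e^{-\pi t|x|^2})$.
\item A self-dual measure concentrated on a subspace $V$ is invariant under translation by $V^\perp$.
\item Let $\mc Y$ be a standard Borel space, and let $\nu$ be a measure on $W\times\mc Y$ which integrates some negative power of $1+|x|$. Suppose that $f\mapsto\nu(f\otimes1_E)$ is self-dual for each Borel set $E\subseteq\mc Y$. Then almost every fibre $\nu_y$ in the disintegration of $\nu$ over $\mc Y$ is self-dual.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use $t^{n/2}\nu(e^{-\pi t|x|^2})=\nu(e^{-\pi|x|^2/t})$. For (2), take the Fourier transform of the identity $e^{2\pi i(x,u)}\nu=\nu$, where $u\in V^\perp$. In (3), almost every $\nu_y$ is tempered and satisfies $\nu_y(f)=\nu_y(\wh f)$ for all $f$ in a fixed countable dense set of Schwartz functions.
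\end{proof}

A closed subgroup $\Lambda\subseteq W$ is \emph{even} if $(x,x)\in2\Z$ for all $x\in\Lambda$. It is then contained in $\Lambda^*:=\{y\mid(y,\Lambda)\subseteq\Z\}$, and its identity component is orthogonal to $\Lambda$. Let $\mc N$ be the space of even closed subgroups with $\Lambda=\Lambda^*$.

Let $U\subseteq W$ be an isotropic subspace of dimension $k$. Put $\iota(x^+,x^-)=(x^+,-x^-)$ and $W_U=(U+\iota U)^\perp\cong\R^{a-k,b-k}$. The sum $W=U\oplus\iota U\oplus W_U$ is orthogonal for the Euclidean norm, and $U^\perp=U\oplus W_U$. For a Schwartz function $f$, put $f^U(w)=\int_Uf(u+w)\,du$ for $w\in W_U$. Fourier inversion on $U$ gives
\begin{equation}\label{red}
(\wh f\,)^U=\wh{f^U}.
\end{equation}
If $\Lambda\in\mc N$ has identity component $U$, then $\Lambda=\Lambda^*$ spans $U^\perp$. Hence $\Lambda=U\oplus L$ for an even unimodular lattice $L\subset W_U$, and conversely every such group lies in $\mc N$. The group $K$ is transitive on isotropic subspaces of dimension $k$, and the stabiliser of $U$ acts on $W_U$ through all of $\mathrm O(a-k)\times\mathrm O(b-k)$. Thus
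\begin{equation}\label{orbits}
K\backslash\mc N=\bigsqcup_k\mc M(a-k,b-k).
\end{equation}
We define a Haar measure on $\Lambda=U\oplus L$ by $m_\Lambda(f)=\delta_L(f^U)$. It is self-dual, by \eqref{red} and Poisson summation. Evaluating a Gaussian integral over $U^g$, we obtain
\begin{equation}\label{Theta}
\Theta_{\Lambda,g}(\Omega):=\int e(A_X,B_X;\Omega)\,dm_\Lambda^{\otimes g}(X)=\det(\operatorname{Im}\Omega)^{-k/2}\,\theta_{L,g}(\Omega).
\end{equation}

\section{The possible central charges}
In this Section, $a$ and $b$ are real. We show that positivity bounds the ranks of $A$ and $B$. The argument is a computation of moments, in the spirit of Shanbhag's proof \cite{Sha} of Gindikin's theorem.

\begin{proposition}\label{rank}
Let $0\neq Z\in\mc C_g(a,b)$, with measure $\mu$. If $a\leq g-1$, then $a$ is an integer and $\rk A\leq a$ almost everywhere. The same holds for $b$ and $B$.
\end{proposition}
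\begin{proof}
Let $\mu^+$ be the image of $e^{-\pi\tr B}\mu$ under $(A,B)\mapsto A$. By \eqref{S2}, the function $F(\Omega)=Z(\Omega,i1_g)=\int e^{\pi i\tr A\Omega}d\mu^+$ satisfies $F(S\Omega)=(\tau/i)^{a/2}F(\Omega)$. Write
\[
A=\begin{pmatrix}\alpha_0&\alpha^t\\ \alpha&A'\end{pmatrix},\qquad \Omega'=iY'.
\]
Taking $z=0$, $\tau=iy$ and differentiating at $y=1$, we get
\[
\int(4\pi\alpha_0-a)\,e^{-\pi\alpha_0-\pi\tr A'Y'}d\mu^+=0 .
\]
Taking $\tau=i$ and $z$ real, we get
\[
\int\bigl(e^{2\pi\alpha^tz-\pi z^tA'z}-e^{2\pi i\alpha^tz}\bigr)e^{-\pi\alpha_0-\pi\tr A'Y'}d\mu^+=0 .
\]
The terms of order two in $z$ give $\int(4\pi\alpha\alpha^t-A')e^{-\pi\alpha_0-\pi\tr A'Y'}d\mu^+=0$. These identities hold for all $Y'>0$. Regard $A$ as a random matrix with law proportional to $e^{-\pi\tr A}\mu^+$. Uniqueness of Laplace transforms in $A'$ yields
\[
\mathbb E[\alpha_0\mid A']=\frac a{4\pi},\qquad \mathbb E[\alpha\alpha^t\mid A']=\frac{A'}{4\pi}.
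\]
Let $s=\alpha_0-\alpha^t(A')^\dagger\alpha$, where $\dagger$ denotes the pseudo-inverse. Since $A\geq0$, we have $s\geq0$, with equality exactly when $\rk A=\rk A'$. The last display gives
\begin{equation}\label{schur}
4\pi\,\mathbb E[s\mid A']=a-\rk A'.
\end{equation}
In particular $\rk A'\leq a$ almost surely, and $s=0$ almost surely on $\{\rk A'=a\}$.

Assume $a\leq g-1$. Since $\rk A=g$ requires both $\rk A'=g-1$ and $s>0$, this event is null. Let $p\leq g-1$ be the largest value which $\rk A$ takes with positive probability. A positive semi-definite matrix of rank $p$ has a principal submatrix of size $g-1$ and rank $p$, and the law of $A$ is invariant under permutations of the indices. So $\{\rk A'=p\}$ has positive probability. On this event $s=0$ almost surely, by maximality of $p$. Hence $a=p$ by \eqref{schur}. For $b$ and $B$, apply the result to $\ol Z\in\mc C_g(b,a)$.
\end{proof}

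\begin{proof}[Proof of Theorem \ref{thmA}]
Let $0\neq Z\in\mc C_g(a,b)$. The condition on $\min(a,b)$ follows from Proposition \ref{rank}. The function $f(\tau)=Z(\diag(\tau,i1_{g-1}))$ satisfies $f(i)>0$ and $f(-1/(\tau+1))=j(\tau+1)f(\tau)$. This substitution has order three, so at $\tau=i$ we get
\[
1=j(1+i)\,j\bigl(\tfrac{1+i}2\bigr)\,j(i)=e^{-\pi i(a-b)/4}.
\]
Thus $a-b\in8\Z$.

Conversely, suppose that the two conditions hold, and put $c=\min(a,b)$. By Gindikin's theorem \cite[Theorem VII.3.1]{FK}, for $c\in\{0,\ldots,g-1\}\cup(g-1,\infty)$ the function $\det(Y)^{-c/2}$ is the Laplace transform of a positive measure on $\mc P_g$. Placing this measure on the diagonal $A=B$ shows that $\det(\operatorname{Im}\Omega)^{-c/2}$ is a positive series. It lies in $\mc C_g(c,c)$, since $\det\operatorname{Im}S\Omega=|\tau|^{-2}\det\operatorname{Im}\Omega$. It remains to multiply it by the $|a-b|/8$-th power of $\theta_{E_8,g}$ or of its complex conjugate.
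\end{proof}

\section{Modular measures and epsilon series}
In this Section and the next, $a$ and $b$ are integers and $g>n$. We write $\mc F_1$ for the Fourier transform on $W^g$ in the variable $x_1$.

\begin{defn}
A tempered measure $m$ on $W^g$ is called modular if $\Lambda(X)$ is even for $m$-almost all $X$, if $m$ is $\GL_g(\Z)$-invariant, and if $\mc F_1m=m$.
\end{defn}

The measures $m_\Lambda^{\otimes g}$, $\Lambda\in\mc N$, are modular. Put $G_{\Omega_1,\Omega_2}(X)=\exp(\pi i\tr(A_X\Omega_1+B_X\Omega_2))$. Completing the square gives
\begin{equation}\label{gauss}
\mc F_1G_{\Omega_1,\Omega_2}=(\tau_1/i)^{-a/2}(\tau_2/i)^{-b/2}\,G_{S\Omega_1,S^{-1}\Omega_2}.
\end{equation}
In particular $\Theta_{\Lambda,g}\in\mc C_g(a,b)$.

\begin{lemma}\label{lift}
For $Z\in\mc C_g(a,b)$ there is a unique $K$-invariant measure $m$ on $W^g$ such that $Z(\Omega)=\int e(A_X,B_X;\Omega)\,dm(X)$. This measure is modular.
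\end{lemma}
\begin{proof}
The map $X\mapsto(A_X,B_X)$ identifies $K\backslash W^g$ with the set of pairs satisfying $\rk A\leq a$ and $\rk B\leq b$. By Proposition \ref{rank}, $\mu$ is concentrated on this set, so it has a unique $K$-invariant lift $m$. Conditions (T) and (G) give the first two properties of a modular measure.

Applying (S) to each coordinate in turn, we find $Z(it1_g)=t^{-ng/2}Z(it^{-1}1_g)\leq t^{-ng/2}Z(i1_g)$ for $0<t\leq1$. Hence $m$ is tempered. By \eqref{S2} and \eqref{gauss}, the $K$-invariant distribution $\mc F_1m-m$ annihilates every $G_{\Omega_1,\Omega_2}$. Differentiating at $(i1_g,i1_g)$, we see that it annihilates $P(X)e^{-\pi|X|^2}$ for every polynomial $P$ in the entries of $A_X$ and $B_X$. These are all the $K$-invariant polynomials. By averaging over $K$, the distribution annihilates all Hermite functions, so it is zero.
\end{proof}

\begin{lemma}\label{partial}
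Let $m$ be modular and let $h\geq0$ be a bounded Borel function on $W^{g-1}$. Then $h(X')m$ is $\mc F_1$-invariant. If $h(X')\leq e^{-|X'|^2}$, then $f\mapsto m(f\otimes h)$ is a self-dual measure on $W$.
\end{lemma}
\begin{proof}
Fix a Schwartz function $f$. The complex measure $\varphi\mapsto m((f-\wh f\,)\otimes\varphi)$ on $W^{g-1}$ has tempered total variation and vanishes on Schwartz functions. It is therefore zero, and both claims follow.
\end{proof}

Let $\mc L$ be the space of discrete even subgroups of $W$, of any rank. We regard the even unimodular lattices of $W$ as a subset $\mc L^{\mathrm{un}}\subseteq\mc L$.

\begin{defn}
For $M\in\mc L$ and $l\geq n$, let $\epsilon_M^{l}$ be counting measure on the $l$-tuples which generate $M$, and put $w_l(M)=\epsilon^l_M(e^{-|X|^2})\in(0,\infty)$.
\end{defn}

The transforms of these measures are the epsilon series. They are related to theta series by
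\begin{equation}\label{theps}
\delta_L^{\otimes g}=\sum_{M\subseteq L}\epsilon_M^g .
\end{equation}

\begin{lemma}\label{eps}
Let $m$ be a modular measure such that $\Lambda(X)$ is discrete for almost all $X$. Then $m=\int_{\mc L}\epsilon^g_M\,d\sigma(M)$ for a measure $\sigma$ with $\sigma(w_g)<\infty$.
\end{lemma}
\begin{proof}
The group $\GL_g(\Z)$ is transitive on the generating $g$-tuples of a free abelian group. So $\epsilon^g_{\Lambda(X)}$ is counting measure on the orbit of $X$, and $p(X)=e^{-|X|^2}/w_g(\Lambda(X))$ has sum one on each orbit. For Borel $\varphi\geq0$, invariance of $m$ gives
\[
m(\varphi)=\int\varphi(X)\,\epsilon^g_{\Lambda(X)}(p)\,dm(X)=\int p(X)\,\epsilon^g_{\Lambda(X)}(\varphi)\,dm(X).
\]
We may take for $\sigma$ the image of $p\,m$ under $X\mapsto\Lambda(X)$.
\end{proof}

The next Proposition is the main step of the proof.

\begin{proposition}\label{discrete}
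Let $m$ and $\sigma$ be as in Lemma \ref{eps}, and let $\rho$ be the restriction of $\sigma$ to $\mc L^{\mathrm{un}}$. Then $m=\int\delta_L^{\otimes g}\,d\rho(L)$.
\end{proposition}
\begin{proof}
Define a measure $\sigma'$ on $\mc L$ by $\sigma'(F)=\int\sum_{M\subseteq L}F(M)\,d\rho(L)$. By \eqref{theps}, it suffices to prove $\sigma=\sigma'$. Note that $\sigma'$ is not yet known to be $\sigma$-finite.

Define a measure $\kappa$ on $W\times\mc L$ by
\[
\kappa(\varphi)=\int_{\mc L}\ \sum_{\substack{x\in L,\ M\subseteq L\\ M+\Z x=L}}\varphi(x,M)\,d\sigma(L),
\]
and define $\kappa'$ in the same way from $\sigma'$. For a Borel function $F$ on $\mc L$ with $0\leq F\leq w_{g-1}$, put $\nu_F(f)=\kappa(f\otimes F)$ and $\nu'_F(f)=\kappa'(f\otimes F)$. Grouping the tuples $X$ according to $x_1$ and $\Lambda(X')$, we find
\[
\nu_F(f)=m(f\otimes h),\qquad h(X')=e^{-|X'|^2}\frac{F(\Lambda(X'))}{w_{g-1}(\Lambda(X'))},
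\]
where $h(X')=0$ if $\Lambda(X')\notin\mc L$. So $\nu_F$ is self-dual by Lemma \ref{partial}. Since $x=0$ forces $M=L$, we have $\nu_F(\{0\})=\sigma(F)$. On the other hand,
\begin{equation}\label{nuprime}
\nu'_F=\int\Bigl(\sum_{M\subseteq L}F(M)\Bigr)\delta_L\,d\rho(L),
\end{equation}
so $\nu'_F$ is self-dual whenever it is tempered.

\emph{Lattices of rank $n$.} Let $\mc L_{n,d}$ be the set of $M$ of rank $n$ with $[M^*:M]=d$. We prove that $\sigma=\sigma'$ on $\mc L_{n,d}$ by induction on $d$. For $d=1$ this is the definition of $\rho$.

Let $d>1$, and let $E\subseteq\mc L_{n,d}$ be a Borel set which is relatively compact in the space of lattices of rank $n$. On relatively compact sets of lattices, $w_g$ and $w_{g-1}$ are bounded away from zero, and so $\sigma$ is finite. The unimodular lattices containing some member of $E$ also form a relatively compact set, and each of them contains a bounded number of members of $E$. Hence $\sigma(E)$ and $\sigma'(E)$ are finite.

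Take $F=c1_E$, with $c>0$ so small that $F\leq w_{g-1}$. If $M\in E$, $x\notin M$ and $M+\Z x\in\mc L$, then $M+\Z x\in\mc L_{n,d'}$ for some $d'<d$. By induction, $\kappa$ and $\kappa'$ agree on such pairs. The pairs with $x\in M$ contribute $c\int_E\delta_M\,d\sigma$ to $\nu_F$ and $c\int_E\delta_M\,d\sigma'$ to $\nu'_F$. Thus $\nu'_F$ is tempered, and the signed measure
\[
\nu_F-\nu'_F=c\int_E\delta_M\,d(\sigma-\sigma')(M)
\]
equals its Fourier transform. Since $\wh{\delta_M}=d^{-1/2}\delta_{M^*}$, comparing the masses at the origin gives
\[
(1-d^{-1/2})\bigl(\sigma(E)-\sigma'(E)\bigr)=0 .
\]
Therefore $\sigma=\sigma'$ on $\mc L_{n,d}$.

\emph{Lattices of smaller rank.} Let $\mc L_r$ be the set of $M$ of rank $r<n$, and suppose that $\sigma=\sigma'$ in rank $r+1$. Then $\kappa$ and $\kappa'$ agree on the pairs with $M\in\mc L_r$ and $x\notin\R M$. If $M\subseteq L\in\mc L^{\mathrm{un}}$, then $L$ has covolume one and $L\cap\R M$ has rank less than $n$. Hence
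\[
\lim_{t\to0}\ t^{n/2}\sum_{x\in L\setminus\R M}e^{-\pi t|x|^2}=1 .
\]
For $F$ supported on $\mc L_r$, Lemma \ref{sd}(1) and Fatou's lemma now give
\begin{align*}
\sigma(F)&=\lim_{t\to0}t^{n/2}\nu_F(e^{-\pi t|x|^2})\\
&\geq\liminf_{t\to0}\int\sum_{M\subseteq L}F(M)\,t^{n/2}\sum_{x\in L\setminus\R M}e^{-\pi t|x|^2}\,d\rho(L)\ \geq\ \sigma'(F).
\end{align*}
Since $w_{g-1}>0$, we conclude that $\sigma'\leq\sigma$ on $\mc L_r$. So $\kappa'\leq\kappa$ on $W\times\mc L_r$, and $\nu'_F\leq\nu_F$ is tempered, hence self-dual.

We may therefore apply Lemma \ref{sd}(3) to the positive measure $w_{g-1}(M)(\kappa-\kappa')$ on $W\times\mc L_r$. It is concentrated on the pairs for which $M+\Z x$ is discrete of rank $r$. For almost every $M$, its fibre is thus a self-dual measure concentrated on the countable set $\mathbb QM$. By Lemma \ref{sd}(2), this fibre is invariant under the non-zero subspace $M^\perp$. A locally finite measure invariant under a line has no atoms, so the fibre is zero. Hence $\kappa=\kappa'$ on $W\times\mc L_r$. Restricting to $x=0$ gives $\sigma=\sigma'$ on $\mc L_r$, and downward induction on $r$ completes the proof.
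\end{proof}

\section{Non-compact bosons and the classification}
We now remove the assumption of discreteness. The point is that the identity component of $\Lambda(X)$ does not depend on the first vector.

\begin{lemma}\label{component}
If $m$ is modular, then $U(X)=U(X')$ for $m$-almost all $X$.
\end{lemma}
\begin{proof}
If $x_1\notin V(X')$, then $\Lambda(X)=\Z x_1\oplus\Lambda(X')$ and the claim is clear. If $V(X)=W$, then $U(X)\subseteq V(X)^\perp=0$. In the remaining case $V(X)=V(X')$ has dimension at most $n-1\leq g-2$. After permuting $x_2,\ldots,x_g$, it is therefore enough to treat the set
\[
E=\{(x_1,x_2,X'')\mid x_1,x_2\in V(X'')\},\qquad X''=(x_3,\ldots,x_g).
\]

Disintegrate $m|_E$ over $X''$. Almost every fibre is a Radon measure on $V(X'')^2$ which is invariant under $x_2\mapsto x_2+x_1$, and under $x_i\mapsto x_i+x_l$ for $i\leq2<l$. The translations preserving a Radon measure form a closed group. So the fibre is invariant under $\Lambda(X'')^2$, and descends to a finite measure on $\mathbb T^2$, where $\mathbb T=V(X'')/\Lambda(X'')$ is a compact torus. This measure is invariant under $(y_1,y_2)\mapsto(y_1,y_1+y_2)$.

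Given $y_1$, the conditional law of $y_2$ is thus invariant under $\ol{\Z y_1}$, and in particular under its identity component $H$. An $H$-invariant measure gives no mass to the kernel of a character which is non-trivial on $H$. There are countably many characters, so almost surely every character which kills $y_2$ is trivial on $H$. This means that $H\subseteq\ol{\Z y_2}$. Hence a non-zero multiple of $y_1$ lies in $\ol{\Z y_2}$. Equivalently, $\Lambda(X')$ has finite index in $\Lambda(X)$, and the two groups have the same identity component.
\end{proof}

\begin{theorem}\label{measures}
Let $g>n$. For every modular measure $m$ on $W^g$ there is a unique measure $\rho$ on $\mc N$ with $m=\int m_\Lambda^{\otimes g}\,d\rho(\Lambda)$. It is given by
\begin{equation}\label{rho}
\rho(E)=\int_{\Lambda(X)\in E}\frac{e^{-|X|^2}}{q(\Lambda(X))}\,dm(X),\qquad
q(\Lambda):=\int_{\Lambda(X)=\Lambda}e^{-|X|^2}dm_\Lambda^{\otimes g}(X).
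\end{equation}
\end{theorem}
\begin{proof}
We have $0<q(\Lambda)<\infty$. Indeed, let $\Lambda=U\oplus L$ with $\dim U=k$. Choose $n-2k$ vectors projecting to a basis of $L$, and choose the remaining vectors in $U$. There are more than $k$ of the latter, so they generate a dense subgroup of $U$ for almost every choice. No member of $\mc N$ properly contains another. Hence any measure $\rho$ representing $m$ satisfies \eqref{rho}, which proves uniqueness.

For existence, disintegrate $m=\int m_U\,d\lambda(U)$ over the isotropic subspace $U=U(X)$. For a bounded Borel function $\chi\geq0$, the measure $\chi(U(X))m$ is $\GL_g(\Z)$-invariant. It equals $\chi(U(X'))m$ by Lemma \ref{component}, so it is $\mc F_1$-invariant by Lemma \ref{partial}. As in Lemma \ref{sd}(3), it follows that almost every $m_U$ is modular.

The measure $m_U$ is concentrated on $(U^\perp)^g$. As in Lemma \ref{sd}(2), it is invariant under translation of $x_1$ by $U$, and hence under $U^g$ by symmetry. So it is the product of Lebesgue measure on $U^g$ and a tempered measure $\ol m_U$ on $W_U^g$. By \eqref{red}, $\ol m_U$ is modular. Since $U(X)=U$ for $m_U$-almost all $X$, almost every tuple for $\ol m_U$ generates a discrete group. Proposition \ref{discrete}, applied to $W_U$, now gives $m_U=\int m_\Lambda^{\otimes g}\,d\rho_U(\Lambda)$ for a measure $\rho_U$ on $\mc N$. By \eqref{rho}, $\rho_U$ depends measurably on $U$, and $\rho=\int\rho_U\,d\lambda(U)$ represents $m$.
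\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply Theorem \ref{measures} to the measure $m$ of Lemma \ref{lift}. By uniqueness, $\rho$ is $K$-invariant. Invariant measures on $\mc N$ correspond bijectively to measures on \eqref{orbits}, and \eqref{Theta} gives \eqref{main}. Any other expression \eqref{main} gives a $K$-invariant measure on $W^g$ representing $Z$. This measure must be $m$, so the $\rho_k$ are unique.

For the converse, self-duality gives $m_\Lambda(e^{-\pi t|x|^2})\leq t^{-n/2}m_\Lambda(e^{-\pi|x|^2})$ for $0<t\leq1$. So finiteness at $i1_g$ implies that \eqref{main} is a positive series. It satisfies (T), (G) and (S) because each $\Theta_{\Lambda,g}$ does.
\end{proof}

\section{The Siegel operator, factorisation and codes}
By dominated convergence, the Siegel operator removes the terms with $k>0$ from \eqref{main}. Thus
\begin{equation}\label{phi}
\Phi^{g-h}Z=\int_{\mc M(a,b)}\theta_{L,h}\,d\rho_0(L),\qquad 0\leq h<g .
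\end{equation}
For $u\in\mathbb F_2^g$, let $\vartheta_u(\Omega)=\sum_{v\equiv u\,(2)}\exp(\pi i\,v^t\Omega v/2)$ be the theta constant of second order. A \emph{code lattice} is a lattice $\{v/\sqrt2\mid v\in\Z^n,\ v\bmod2\in C\}\subset\R^{a,b}$, where $C$ is a binary self-dual code in which the weights of the first $a$ and of the last $b$ coordinates of each word agree modulo $4$.

\begin{corollary}\label{cor}
Let $a,b\geq0$ be integers and $n=a+b$.
\begin{enumerate}
\item Let $1\leq h\leq n$. A function of genus $h$ lies in $\Phi^{n+1-h}\mc C_{n+1}(a,b)$ if and only if it equals $\int\theta_{L,h}\,d\rho(L)$ for a measure $\rho$ on $\mc M(a,b)$ with $\int\theta_{L,1}(i)^{n+1}d\rho<\infty$. If such a function of genus one is non-zero and its measure vanishes on $\{0<A+B<2\Delta\}$, then some $L\in\mc M(a,b)$ has $|x|^2\geq2\Delta$ for all non-zero $x\in L$.
\item Let $h>n$, $0\neq Z\in\mc C_{2h}(a,b)$ and $Z_h=\Phi^hZ$. If $Z(\diag(\Omega_1,\Omega_2))=Z_h(\Omega_1)Z_h(\Omega_2)$ on $\HH_h\times\HH_h$, then $Z=\theta_{L,2h}$ for a unique $L\in\mc M(a,b)$.
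\item Let $g>n$. Suppose that $Z\in\mc C_g(a,b)$ is a polynomial with non-negative coefficients, homogeneous of degree $a$ in the $\vartheta_u$ and of degree $b$ in the $\ol{\vartheta_u}$. Then $Z$ is a non-negative combination of theta series of code lattices. If $Z$ also satisfies the hypotheses of \textup{(2)}, it is the theta series of a single code lattice.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The first claim follows from Theorem \ref{thmB} and \eqref{phi}, since $\theta_{L,g}(i1_g)=\theta_{L,1}(i)^g$. In the second, $\rho$-almost every $L$ has the stated property.

(2) Let $\rho$ be the measure on $\mc N$ attached to $Z$. As $\Theta_{\Lambda,h}(-\ol\Omega)=\ol{\Theta_{\Lambda,h}(\Omega)}$, the hypothesis gives
\[
\int_{\mc N}|\Theta_{\Lambda,h}(\Omega)|^2\,d\rho=\Bigl|\int\theta_{L,h}(\Omega)\,d\rho_0\Bigr|^2 .
\]
In particular $\rho_0\neq0$. Taking $\Omega=iy1_h$ and $y\to\infty$ shows that the finite total mass of $\rho_0$ equals its square, so it is one. By the Cauchy--Schwarz inequality and its equality case, $\rho_k=0$ for $k>0$, and $\theta_{L,h}=Z_h$ for $\rho_0$-almost all $L$. By uniqueness in genus $h$, the measure $\rho_0$ is a point mass.

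(3) The measure of Lemma \ref{lift} is concentrated on the $K$-translates of $(2^{-1/2}\Z^n)^g$. By \eqref{rho}, $\rho$ is concentrated on the $K$-translates of even unimodular lattices $L\subseteq2^{-1/2}\Z^n$. Taking duals gives $\sqrt2\,\Z^n\subseteq L$, so $L$ is a code lattice.
\end{proof}

Part (3) proves conjecture (b) of \cite{HM} in the following sense: positivity, modular invariance and factorisation in genus $2n+2$ leave exactly the code theories. We close the Section by showing that the genus in Theorem \ref{thmB} must grow linearly with $n$. The cusp form used below appears, for $a=32$, in \cite[Chapter 7]{CL}.

\begin{proposition}\label{fake}
Let $8\mid a$, $a\geq32$ and $g=a/2-2$. Then $\mc C_g(a,0)$ contains a function with constant term one which is not in the linear span of the $\theta_{L,g}$, $L\in\mc M(a,0)$.
\end{proposition}
\begin{proof}
Put $k=a/2$, and let $f$ be an elliptic cuspidal eigenform of level one and weight $k+2$. Since $k+2\equiv2\pmod4$, we have $L(k/2+1,f)=0$. The Ikeda lift \cite{Ike} of $f$ is a cuspidal eigenform $F$ of weight $k$ and genus $g$, with standard $L$-function $\zeta(s)\prod_{l=1}^gL(s+k-l,f)$. This vanishes at $s=k-g=2$. B\"ocherer's criterion (\cite{Boe}, \cite[Section 7.2]{CL}) states that, for $4\mid k$ and $g\leq k$, a cuspidal eigenform lies in the span of the theta series exactly when its standard $L$-function does not vanish at $k-g$. So $F$ is not in that span. Taking real or imaginary parts of the Fourier coefficients, we may assume that they are real.

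Let $E$ be Siegel's weighted average of the $\theta_{L,g}$. Since $a\geq2g+3$, the product of local densities in Siegel's formula is bounded below \cite[Chapters 5 and 6]{Kit}. So the coefficient of $E$ at an even matrix $A>0$ is $\gg\det(A)^{(a-g-1)/2}=\det(A)^{(k+1)/2}$. The coefficient of $F$ is $\ll\det(A)^{k/2}$, by Hecke's bound. Hence $E+\varepsilon F$ has non-negative coefficients for small $\varepsilon>0$.
\end{proof}

\section{Partition functions on the Jacobian locus}
In this final Section we prove Theorem \ref{thmC}. We need the formula of Fay and Yamada for the period matrix of a surface with a thin handle (\cite[Chapter III]{Fay}, \cite{Yam}).

Let $\Omega\in\mc J_g$, $g\geq1$, be a period matrix of a surface with normalised holomorphic differentials $\omega=(\omega_1,\ldots,\omega_g)^t$. Let $P\neq Q$ be points of the surface, with local coordinates. Put $I_*=\diag(0,\ldots,0,1)$ and $t=e^{2\pi i\zeta}$. Attaching a handle at $P$ and $Q$ gives, for $\operatorname{Im}\zeta$ large, period matrices
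\begin{equation}\label{fay}
\Pi(t)+\zeta I_*\in\mc J_{g+1},
\end{equation}
where $\Pi$ is holomorphic near $t=0$. The upper left $g\times g$ block of $\Pi(t)$ is $\Omega+t\xi+O(t^2)$, where $\xi$ is a non-zero scalar multiple of $\omega(P)\omega(Q)^t+\omega(Q)\omega(P)^t$. After translating $\zeta$, we may assume that $\Pi(0)\in\HH_{g+1}$. As $P$ and $Q$ vary, the matrices $\xi$ span all complex symmetric matrices, because the vectors $\omega(P)$ span $\mathbb C^g$.

\begin{lemma}\label{jac}
Let $(Z_g)$ and $(Z'_g)$ be stable families with no extra currents. Let $\gamma$ be one of the substitutions in \textup{(T), (G), (S)} in some genus $h\geq1$, with factor $J=1$ or $J=j(\tau)$ accordingly. Extend $\gamma$ to each genus $g\geq h$ by the standard embedding of modular groups. If
\[
D_g:=J^{-1}\,(Z_g\circ\gamma)-Z'_g
\]
vanishes on $\mc J_g$ for all $g\geq h$, then it vanishes on $\HH_g$ for all $g\geq h$.
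\end{lemma}
\begin{proof}
Let $g\geq h$, and let $\partial$ be a monomial in the derivatives with respect to $\Omega_{il}$ and $\ol\Omega_{il}$, where $i,l\leq g$. We claim that if $\partial D_{g+1}$ vanishes on $\mc J_{g+1}$, then all first derivatives of $\partial D_g$ vanish on $\mc J_g$. Granting this, induction on the order, for all $g$ simultaneously, shows that every derivative of $D_g$ vanishes on $\mc J_g$. Since $D_g$ is real analytic, it is then zero.

To prove the claim, we evaluate $\partial D_{g+1}$ at \eqref{fay}. Let $\mu$ be the measure of $Z_{g+1}$, and write $A_*,B_*$ for the last diagonal entries of $A,B$. The substitution $\gamma$ commutes with translation by $\zeta I_*$, and $J$ is unchanged by this translation. So the first term of $\partial D_{g+1}$ equals
\[
\int t^{A_*/2}\,\bar t^{\,B_*/2}\,\Psi(A,B;\Pi(t))\,d\mu(A,B),\qquad \Psi(A,B;\cdot):=\partial\bigl(J^{-1}e(A,B;\gamma\,\cdot)\bigr),
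\]
where $t^p\bar t^{\,q}$ means $\exp(2\pi i(p\zeta-q\bar\zeta))$. If $t$ and $\bar t$ are treated as independent variables, $\Psi(A,B;\Pi(t))$ extends holomorphically to a fixed bidisc. There it is $O(e^{-\varepsilon\tr(A+B)})$ for some $\varepsilon>0$. By Cauchy's estimates, we may expand it as $\sum_{r,s\geq0}\Psi_{rs}(A,B)t^r\bar t^{\,s}$ and integrate term by term, with absolute convergence for small $t$. The term coming from $Z'_{g+1}$ is treated in the same way. We obtain
\[
0=(\partial D_{g+1})(\Pi(t)+\zeta I_*)=\int_{[0,\infty)^2}t^p\bar t^{\,q}\,d\eta(p,q)
\]
for large $\operatorname{Im}\zeta$, where the complex measure $\eta$ collects the terms with $(p,q)=(A_*/2+r,B_*/2+s)$. By the uniqueness statement at the start of Section 2, $\eta=0$.

Consider the mass of $\eta$ at $(1,0)$. It receives contributions only from $(A_*,B_*,r,s)=(2,0,0,0)$ and $(0,0,1,0)$. The first is zero, as there are no extra currents. The upper left $g\times g$ block of $\gamma\Pi(t)$ is obtained by applying $\gamma$ to that of $\Pi(t)$. By stability, the integral over $\{A_*=B_*=0\}$ is therefore $(\partial D_g)(\Omega+t\xi+O(t^2))$. Its coefficient of $t$ is the holomorphic derivative of $\partial D_g$ at $\Omega$ in the direction $\xi$, so this derivative vanishes. The mass at $(0,1)$ gives the antiholomorphic derivative in the same way. Since the directions $\xi$ span, the claim follows.
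\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{jac} with $Z'=Z$, we have $Z_g\in\mc C_g(a,b)$ for every $g$. These functions are non-zero, because $Z_0=1$. Theorem \ref{thmA}, in large genus, shows that $a$ and $b$ are integers. For $g>n$, let $\rho^{(g)}$ be the measure $\rho_0$ attached to $Z_g$ by Theorem \ref{thmB}. By \eqref{phi}, we have $Z_g=\int\theta_{L,g}\,d\rho^{(g+1)}$, so $\rho^{(g)}=\rho^{(g+1)}$ by uniqueness. This common measure $\rho$ is the only one which represents every $Z_g$, and its total mass is $Z_0=1$.

Suppose finally that the family factorises on period matrices. If $\Omega\in\mc J_g$, then $-\ol\Omega$ is a period matrix of the conjugate surface. Hence
\[
\int|\theta_{L,g}(\Omega)-Z_g(\Omega)|^2\,d\rho(L)=Z_{2g}(\diag(\Omega,-\ol\Omega))-|Z_g(\Omega)|^2=0 .
\]
Using countable dense subsets of the $\mc J_g$, we see that for $\rho$-almost every $L$ we have $\theta_{L,g}=Z_g$ on $\mc J_g$ for all $g$. By the hypothesis on $Z_1$, almost every $L$ has no vector with $(|x^+|^2,|x^-|^2)$ equal to $(2,0)$ or $(0,2)$. Its theta series then form a stable family with no extra currents. For such an $L$, Lemma \ref{jac} with $\gamma$ the identity gives $\theta_{L,g}=Z_g$ on $\HH_g$ for all $g$. By uniqueness, $\rho$ is the point mass at $L$.
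\end{proof}

\end{document}
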